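\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LI}{\Lambda_I}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
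\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gauge groups of E$_0$-semigroups of finite range rank]{Gauge groups and classification of E$_0$-semigroups from boundary weight maps of finite range rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge group is determined for every E$_0$-semigroup induced by a unital CP-flow whose boundary weight map has finite range rank, and these semigroups are classified up to cocycle conjugacy. This covers all unital CP-flows over finite-dimensional spaces, of any index and with no purity assumption, and in particular all boundary weight doubles. The complete invariant is a finite quiver carrying Hilbert spaces and singular functions, and the gauge group is read off from its automorphisms. Already in type II$_0$, Heisenberg groups occur as subgroups and all finite groups occur as quotients. In infinite rank the problem is as hard as for arbitrary E$_0$-semigroups: for every E$_0$-semigroup $\beta$, some double of infinite rank has gauge group $\R\times G(\beta)$.
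\end{abstract}
\maketitle

\section{Introduction}

The basic problem about E$_0$-semigroups, the pointwise weak-$*$ continuous semigroups of unital $*$-endomorphisms of $B(H)$, is to classify them up to cocycle conjugacy. Arveson reduced it to the classification of product systems and solved it in type I, where the index is a complete invariant. Our reference for this theory is \cite{arveson}. Among the semigroups of type II, which have units but are not generated by them, only special families are understood.

The same is true of the gauge group $G(\alpha)$, the group of local unitary cocycles of $\alpha$. For a Hilbert space $\cD$, let $\cG(\cD)$ be the set $\R\times\cD\times U(\cD)$ with the product
\[
(b',\xi',Y')(b,\xi,Y)=\big(b'+b+\im(\xi',Y'\xi),\ \xi'+Y'\xi,\ Y'Y\big).
\]
Arveson showed that this is the gauge group in type I and index $\dim\cD$. In type II the gauge group can act on the units much less transitively, as shown by Markiewicz and Powers \cite{markiewicz-powers} and by Tsirelson \cite{tsirelson}. Explicit computations rest on the theorem of Powers \cite{powers} that every spatial E$_0$-semigroup is cocycle conjugate to the dilation $\alpha^d$ of a CP-flow $\alpha$ over some Hilbert space $K$, and that $\alpha$ is encoded by a boundary weight map $\omega$ with values in $B(K)$. Alevras, Powers and Price \cite{app} described the gauge group for $K=\C$. Jankowski and Markiewicz \cite{jm} considered boundary weight doubles $(\phi,\nu)$, for which $\omega=\phi\otimes\nu$. Their main theorem says that if $\phi(Z)=\rho(Z)I$ for a state $\rho$ of $M_n(\C)$ and the type II weight $\nu$ is given by a single scalar function, then the gauge group is $\R\times\R\times(U_\rho/\T)$, where $U_\rho$ consists of the unitaries preserving $\rho$.

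Classification has advanced along similar lines. Powers \cite{powers-holyoke} treated $K=\C$, and Jankowski \cite{j1,j2,j3} treated several families of doubles. The most general results that we know are due to Jankowski, Markiewicz and Powers \cite{jmp1,jmp2}, who classified the $q$-pure semigroups arising from finite-dimensional $K$. These have index zero, and each comes, up to cocycle conjugacy, from a map $\omega$ of range rank one. The \emph{range rank} is the dimension of the range of $\omega$.

Here both problems are solved for all $\omega$ of finite range rank. There is no hypothesis on purity, on the index or on $\dim K$, so that for finite-dimensional $K$ there is no hypothesis at all.

The paper is organized as follows. Section 2 collects background and characterizes the corners that correspond to embeddings of product systems. In Section 3 we introduce \emph{weighted quivers}. Such an object $\fq$ consists of a Hilbert space $\cD$, a finite vertex set $J$, finite-dimensional spaces of arrows, and at each vertex a function $f_i:(0,\infty)\to\cM_i\otimes\cK_i$ which matters only up to scaling and square integrable perturbation. We build boundary weight maps from \emph{models} of a quiver, and show that a minimal model can be recovered from its weight map.

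Section 4 shows that every unital CP-flow of finite range rank has a minimal model, hence a quiver. The use of an idempotent limit map and its Choi--Effros algebra goes back to \cite{j1,jmp1}, and a factorization $\psi^{-1}\vartheta$ with $\psi$ conditionally negative is used for the $q$-pure case in \cite{jmp2}.

The main result is Theorem~\ref{main} in Section 5. The quiver is a complete invariant for cocycle conjugacy, every nonzero quiver occurs, and
\[
G(\alpha^d)\cong\cG(\cD)\times\big(\Aut(\fq_0)/\T^J\big),
\]
where $\fq_0$ is the quiver with $\cD$ replaced by $0$. Throughout, isomorphisms of groups are meant algebraically.

In Section 6 we make this explicit for an arbitrary boundary weight double. The formula of \cite{jm} persists for all $\nu$ that dominate no nonzero bounded positive weight, and acquires further terms for all other $\nu$. The invertible maps $\phi$ on $M_n(\C)$ give exactly $n^2$ cocycle conjugacy classes for each $\nu$, and every finite group is the largest finite quotient of the gauge group of some double.

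Section 7 explains why we stop at finite rank. From any E$_0$-semigroup $\beta$, even one of type III, we obtain a double of infinite rank and type II$_0$ which determines $\beta$ up to cocycle conjugacy and has gauge group $\R\times G(\beta)$. A reduction of the classification problem to type II$_0$ was obtained earlier, using random sets, by Liebscher \cite[\S6.4]{liebscher}.

\section{Preliminaries}

\subsection{Completely positive maps}\label{cp}
Hilbert spaces are separable, inner products are linear in the second variable, and $e^*$ is the functional $(e,\cdot)$. We abbreviate completely positive to CP and write compositions by juxtaposition.

For a bounded operator $T:\mathcal X\to\cL\otimes\mathcal Y$ put $\Ad_T(A)=T^*(I\otimes A)T$. The \emph{slices} of $T$ are the vectors $(I\otimes e'^*)Te\in\cL$, and $T$ is \emph{full} if they are total in $\cL$. For an operator $W$ defined on $\cL$ we write $WT$ for $(W\otimes I)T$. By Stinespring's theorem every normal CP map $B(\mathcal Y)\to B(\mathcal X)$ is $\Ad_T$ with $T$ full, and then $\Ad_{T'}=\Ad_T$ implies $T'=WT$ for a unique isometry $W$.

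Let $\cA=\bigoplus_iB(C_i)$ be finite-dimensional. We recall the normal form of \cite{gks}. Expanding in a basis made of the identity and traceless matrices, one writes a $*$-preserving linear map $\psi:\cA\to\cA$ as
\[
\psi(a)=k^*a+ak-\psi^\circ(a),\qquad k\in\cA,
\]
where each component $B(C_i)\to B(C_i)$ of $\psi^\circ$ is a sum of maps $a\mapsto yaz$ with $y,z$ traceless. The map $\psi^\circ$ is unique and real-linear in $\psi$, and $k$ is unique up to a skew-adjoint central summand. For $N:C_i\to\cL\otimes C_j$, put $N^\circ=N$ if $i\ne j$. If $i=j$, put $N^\circ=N-\xi\otimes I$, where $\xi\in\cL$ is the normalized partial trace of $N$. Then $(-\Ad_N)^\circ=\Ad_{N^\circ}$.

We call $\psi$ \emph{conditionally negative} if $\psi^\circ$ is CP. These maps form a closed convex cone which contains all maps $a\mapsto k^*a+ak$ and the negatives of CP maps. For such $\psi$, the Trotter formula shows that $e^{-s\psi}$ is CP for $s\ge0$. If moreover $\psi(1)\ge\epsilon>0$, then $e^{-s\psi}(1)\le e^{-\epsilon s}$, so that $\psi^{-1}=\int_0^\infty e^{-s\psi}ds$ exists and is CP.

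A map between spaces of block operator matrices is a \emph{Schur map} if it acts on each entry separately. These are the generalized Schur maps of \cite{jm}.

\begin{lem}\label{multiplier}
Let $L$ be a unital CP map on $B(H_1\oplus\dots\oplus H_n)$ which fixes all block diagonal operators and, for every $b$, some nonzero operator supported in the entry $(1,b)$. Then $L=\id$.
\end{lem}
\begin{proof}
The block diagonal operators lie in the multiplicative domain, so $L$ is a bimodule map over them. Multiplying on both sides by rank one operators, we see that $L$ acts on the entry $(a,b)$ as a scalar $c_{ab}$. The matrix $(c_{ab})$ is the Gram matrix of a family of unit vectors, and $c_{1b}=1$. Hence $c_{ab}=1$ for all $a,b$.
\end{proof}

\subsection{CP-flows and boundary weight maps}\label{flows}
A \emph{CP-semigroup} is a pointwise weak-$*$ continuous semigroup of normal CP maps on $B(H)$, starting at the identity. \emph{All our CP-semigroups are unital.} We write $\alpha^d$ for the minimal dilation of $\alpha$ to an E$_0$-semigroup \cite{bhat}. If $H=K\otimes L^2(0,\infty)$, with right shift $S_t$, and $\alpha_t(A)S_t=S_tA$ for all $t$ and $A$, then $\alpha$ is a \emph{CP-flow over $K$}.

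For $Z\in B(K)$ let $\Lambda(Z)\in B(H)$ be multiplication by $e^{-x}Z$, and put
\[
\LI=\Lambda(I),\qquad P_t=S_tS_t^*,\qquad A|_t=P_tAP_t,\qquad \Lambda^t(Z)=(I-P_t)\Lambda(Z),
\]
with $P_\infty=0$. Let $\fa=(I-\LI)^{1/2}B(H)(I-\LI)^{1/2}$ and $\fa_0=\bigcup_{t>0}P_tB(H)P_t\subset\fa$. A linear map $\mu$ from $\fa$ to a von Neumann algebra is a \emph{boundary weight map} if $B\mapsto\mu((I-\LI)^{1/2}B(I-\LI)^{1/2})$ is bounded and normal. (This is the dual of the map so named in \cite{powers,jm}.) We put $\mu|_t(A)=\mu(A|_t)$ for $A\in B(H)$. For $A\in\fa$ we have $\mu|_t(A)\to\mu(A)$ weak-$*$ as $t\to0$, so identities between such maps, and complete positivity, can be checked on $\fa_0$.

Let $L^2_+$ denote the functions on $(0,\infty)$ that are square integrable for $(1-e^{-x})dx$. Plain $L^2$ refers to $dx$. If $\dim C<\infty$, the CP boundary weight maps $\fa\to B(C)$ are the maps $\Ad_F$ with $F:C\to\cM\otimes K\otimes L^2_+$, with the same uniqueness as in \S\ref{cp}. We regard $F$ as a function $F(x):C\to\cM\otimes K$, so that $\Ad_F|_t\Lambda=\int_t^\infty e^{-x}\Ad_{F(x)}dx$.

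A (unital) \emph{$q$-weight map} over $K$ is a CP boundary weight map $\omega:\fa\to B(K)$ with $\omega(I-\LI)=I$ such that, for all $t>0$, the map $\id+\omega|_t\Lambda$ is invertible and
\[
\pi_t=(\id+\omega|_t\Lambda)^{-1}\omega|_t
\]
is a CP contraction. We always write $\Delta(A)=A+\Lambda\omega(A)$.

\begin{thm}[Powers {\cite[\S4]{powers}}; see also {\cite[\S2]{jm}}, {\cite[Theorem 1.3]{jmp2}}]\label{powers}
Let $\Gamma(A)=\int_0^\infty e^{-t}S_tAS_t^*dt$. The formula
\begin{equation}\label{resolvent}
\int_0^\infty e^{-t}\alpha_t\,dt=\Gamma+\Lambda\omega\Gamma
\end{equation}
is a bijection between CP-flows and $q$-weight maps over $K$. There is a normal CP contraction $\sigma:B(H)\to B(K)$, the normal spine, such that $\pi_t(A)\to\sigma(A)$ weak-$*$ as $t\to0$ for $A\in\fa_0$. If $\sigma=\Ad_D$ with $D:K\to\cD\otimes H$ full, then $\alpha^d$ has index $\dim\cD$. If $K=\C$ and $\omega$ is bounded, then $\alpha^d$ is of type I.
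\end{thm}

A CP-flow over $K_1\oplus\dots\oplus K_n$ consists of Schur maps if and only if $\omega$ is a Schur map. In that case \eqref{resolvent} holds entry by entry, and corresponding entries of $\alpha$ and $\omega$ determine each other \cite[\S3]{jm}. A zero entry of $\omega$ corresponds to $B\mapsto S_tBS_t^*$.

\subsection{Product systems and corners}\label{products}
Let $E^\alpha$ be the product system of $\alpha^d$. It is a complete cocycle conjugacy invariant for E$_0$-semigroups on infinite-dimensional spaces, and $G(\alpha^d)\cong\Aut(E^\alpha)$. The units of a tensor product of product systems are the tensor products of units. A type I system of index $\dim\cD$ has automorphism group $\cG(\cD)$, which acts transitively on its normalized units. For these facts see \cite[Chapters 2 and 3]{arveson}.

An \emph{embedding} of product systems is a measurable multiplicative family of isometries. A \emph{realization} of a CP-semigroup $\alpha$ in a product system $E$ is a measurable family of isometries $v_t:H\to E(t)\otimes H$ with $v_{s+t}=(I\otimes v_t)v_s$ and $\alpha_t=\Ad_{v_t}$. We use the standard description of $E^\alpha$ in the following form.

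\begin{thm}[{\cite{bhat,bhat-skeide,markiewicz}}, {\cite[\S2]{bhat-mukherjee}}]\label{universal}
There is a realization $v^\alpha$ of $\alpha$ in $E^\alpha$ such that the products of slices of $v^\alpha_{t_1},\dots,v^\alpha_{t_n}$, with $t_1+\dots+t_n=t$, are total in $E^\alpha(t)$. Every realization of $\alpha$ in a product system $E$ equals $jv^\alpha$ for a unique embedding $j:E^\alpha\to E$.
\end{thm}

Here $v^\alpha_t$ is the restriction to $H$ of the canonical unitary $H^d\to E^\alpha(t)\otimes H^d$ on the dilation space, and $j$ matches products of slices, whose spans increase under refinement of the partition. The slices of $v^\alpha_t$ are the operators $e''\mapsto\alpha^d_t(e''e'^*)e$. They are strongly continuous in $t$, so partitions with rational ratios suffice, which is why $j$ is measurable.

If $H=K\otimes L^2(0,\infty)$ and $v$ realizes $\alpha$, then $\alpha$ is a CP-flow if and only if $v_tS_t=u_t\otimes I$ for a normalized unit $u$. Indeed the flow condition gives $\Ad_{v_tS_t}=\id$, and conversely $v_t^*(u_t\otimes A)=S_tA$. We write $u^\alpha$ for this unit of $E^\alpha$. Since $S_t$ is not unitary, $E^\alpha$ is not one-dimensional, so index zero means type II$_0$.

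A \emph{Schur semigroup} is a CP-semigroup consisting of Schur maps. A \emph{corner} from $\alpha$ to $\beta$ is the entry $(1,2)$ of a $2\times2$ Schur semigroup with diagonal $(\alpha,\beta)$. It is a \emph{flow corner} if this semigroup is a CP-flow. The next notion will take the place of Powers' hyper-maximality. It adapts the use of positive $3\times3$ matrices in \cite{app,jm}.

\begin{defn}
A corner $\gamma$ from $\alpha$ to $\beta$ is \emph{rigid} if
\begin{equation}\label{three}
\begin{pmatrix}\alpha&\gamma&\gamma\\ \gamma^*&\beta&\delta\\ \gamma^*&\delta^*&\beta\end{pmatrix}
\end{equation}
is a Schur semigroup only for $\delta=\beta$. Here $\gamma^*_t(B)=\gamma_t(B^*)^*$.
\end{defn}

For a multiplicative family of contractions $\theta_t:E^\beta(t)\to E^\alpha(t)$ put
\[
\gamma^\theta_t(B)=(v^\alpha_t)^*(\theta_t\otimes B)v^\beta_t.
\]
Rank one operators $B$ give the matrix coefficients of $\theta$ between slices, hence between products of slices. So $\gamma^\theta$ determines $\theta$.

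\begin{lem}\label{rigid}
\begin{enumerate}[(i)]
\item The map $\theta\mapsto\gamma^\theta$ is a bijection from the embeddings $E^\beta\to E^\alpha$ onto the rigid corners from $\alpha$ to $\beta$.
\item If the entries $(1,2)$ and $(2,3)$ of a Schur semigroup are $\gamma^\theta$ and $\gamma^{\theta'}$ for embeddings $\theta,\theta'$, then its entry $(1,3)$ is $\gamma^{\theta\theta'}$.
\item Let $\alpha,\beta$ be CP-flows. An embedding $\theta$ satisfies $\theta u^\beta=u^\alpha$ if and only if $\gamma^\theta$ is a flow corner. If $\gamma$ is a flow corner, every Schur semigroup \eqref{three} is a CP-flow.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with two remarks. First, let $\Theta$ be a measurable semigroup of normal unital CP Schur maps with CP-semigroups on the diagonal, and suppose that no entry of its first row vanishes for all $t>0$. Then $\Theta$ is continuous. Indeed, measurability on the separable predual gives continuity for $t>0$. Thus a pointwise weak-$*$ cluster point at $t=0$ fixes the range of each $\Theta_s$, and Lemma~\ref{multiplier} applies.

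Second, a Schur semigroup $\Theta$ with diagonal $(\alpha^a)$ fixes the projections onto the summands. Hence $v^\Theta=\bigoplus_aj_av^{\alpha^a}$ for embeddings $j_a$, and the entry $(a,b)$ is $\gamma^{j_a^*j_b}$. If this equals $\gamma^\theta$ for an embedding $\theta$, then $j_a^*j_b=\theta$ is isometric, so $j_b=j_a\theta$. If the $\alpha^a$ are CP-flows, then $\Theta$ is a CP-flow exactly when $j_au^{\alpha^a}$ is independent of $a$.

For an embedding $\theta$, the first remark shows that $v^\alpha\oplus\theta v^\beta$ realizes a Schur semigroup, with corner $\gamma^\theta$. The second gives (ii), (iii) and the rigidity of $\gamma^\theta$.

Conversely, let $\gamma$ be rigid, and let $y\oplus y'=j_1v^\alpha\oplus j_2v^\beta$ realize its $2\times2$ semigroup. Put $Q=j_1j_1^*$ and $\delta_t(B)=y_t'^*(Q_t\otimes B)y_t'$. The $3\times3$ matrix with $I$ on the diagonal and $Q_t$ elsewhere is positive, $Q$ is multiplicative, and $Qy=y$. Hence \eqref{three} is a Schur semigroup, and $\delta=\beta$. Taking $B=I$ gives $Qy'=y'$. So the range of $j_2$ lies in that of $j_1$, and $j_1^*j_2$ is an embedding.
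\end{proof}

\section{Weighted quivers and their models}

\subsection{Quivers and morphisms}

\begin{defn}
A \emph{weighted quiver} $\fq$, or simply a quiver, consists of a finite set $J$, Hilbert spaces $\cD$, $\cK_i$, $\cM_i$, finite-dimensional Hilbert spaces $\cN_{ij}$ $(i,j\in J)$, and functions
\[
f_i:(0,\infty)\to\cM_i\otimes\cK_i,\qquad f_i\in L^2_+\setminus L^2.
\]
It is \emph{nonzero} unless $J=\emptyset$ and $\cD=0$. We put $\cL_{ij}=\cN_{ij}\oplus L^2(e^{-x}dx;\cM_i\otimes\cK_j)$.
\end{defn}

\begin{defn}
A \emph{morphism} $g:\fq\to\fq'$ consists of an injection $i\mapsto i'$ of $J$ into $J'$, isometries
\[
W:\cD\to\cD',\quad X_i:\cK_i\to\cK'_{i'},\quad U_i:\cM_i\to\cM'_{i'},\quad Y_{ij}:\cN_{ij}\to\cN'_{i'j'},
\]
vectors $\xi_i\in\cN'_{i'i'}$ and numbers $b_i\in\R$, such that for some $\lambda_i>0$
\begin{equation}\label{eta}
\eta_i:=\lambda_i(U_i\otimes X_i)f_i-f'_{i'}\in L^2 .
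\end{equation}
The $\lambda_i$ are unique, since $f_i\notin L^2$. We put
\[
T_{ij}=\lambda_i\big(Y_{ij}\oplus(U_i\otimes X_j)\big):\cL_{ij}\to\cL'_{i'j'},\qquad \zeta_i=\xi_i\oplus\eta_i\in\cL'_{i'i'}.
\]
The composite $g''=g'g$ is obtained by composing the injections and the isometries and setting
\begin{equation}\label{law}
\zeta''_i=\zeta'_{i'}+T'_{i'i'}\zeta_i,\qquad b''_i=b'_{i'}+(\lambda'_{i'})^2b_i+\im(\zeta'_{i'},T'_{i'i'}\zeta_i).
\end{equation}
\end{defn}

Composition is associative, and $g$ is invertible exactly when its injection and isometries are onto. For $z\in\T^J$, the \emph{phase} $z$ is the automorphism with $X_i=z_i$, $U_i=\bar z_i$, $Y_{ij}=\bar z_iz_j$ and all other data trivial. The phases form a normal subgroup $\T^J$ of $\Aut(\fq)$.

\begin{lem}\label{reflection}
If $g:\fq\to\fs$ is not invertible, then $g'g=g$ for some $g'\in\Aut(\fs)$ which is not a phase.
\end{lem}
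\begin{proof}
If $g$ misses a vertex $l$, take $b_l=1$ and all other data trivial. Otherwise, replace the functions of $\fs$ by $(U_i\otimes X_i)f_i$. This gives an isomorphic quiver, and by \eqref{law} the isomorphism can be chosen so that $g$ now has $\lambda_i=1$, $\zeta_i=0$ and $b_i=0$. One of the isometries of $g$ has a range projection $Q\ne I$. Let $g'$ act by $2Q-I$ on that one space and trivially elsewhere. It fixes the functions of $\fs$, and $g'g=g$. It is not a phase, because a phase with $X_i=I$ or $U_i=I$ at every vertex is the identity.
\end{proof}

\subsection{Models}

\begin{defn}
A \emph{model} $r$ of $\fq$ over $K$ consists of finite-dimensional Hilbert spaces $C_i$, possibly zero, and bounded operators
\begin{gather*}
D:K\to\cD\otimes H,\qquad V_i:K\to\cK_i\otimes C_i,\qquad F_i:C_i\to\cM_i\otimes K\otimes L^2_+,\\
N_{ij}:C_i\to\cN_{ij}\otimes C_j,\qquad k_i\in B(C_i),
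\end{gather*}
subject to the three conditions below. Put $\cA=\bigoplus_iB(C_i)$ and
\[
\sigma=\Ad_D:B(H)\to B(K),\qquad \iota(a)=\sum_i\Ad_{V_i}(a_i),\qquad \vartheta=\bigoplus_i\Ad_{F_i}:\fa\to\cA.
\]
\begin{enumerate}
\item[(M1)] The functions $h_{ij}(x)=(I\otimes V_j)F_i(x)-\delta_{ij}f_i(x)\otimes I$ are in $L^2$.
\end{enumerate}
We may therefore define $L_{ij}=N_{ij}\oplus h_{ij}:C_i\to\cL_{ij}\otimes C_j$ and $\psi:\cA\to\cA$ by
\[
\psi(a)_i=k_i^*a_i+a_ik_i-\sum_j\Ad_{L_{ij}}(a_j).
\]
\begin{enumerate}
\item[(M2)] $\sigma(I)+\iota(1)=I$, and $\sigma(\LI)\le\kappa\sigma(I)$ for some $\kappa\in(0,1)$.
\item[(M3)] As $t\downarrow0$ the maps $\vartheta|_t\Lambda\sigma$ stay bounded, hence increase in norm to a normal CP map $\chi:B(H)\to\cA$, and $\psi(1)=\vartheta(I-\LI)+\chi(I)$.
\end{enumerate}
The model is \emph{minimal} if all $C_i\ne0$ and $D$, $V_i$, $F_i$, $N_{ij}^\circ$ are full. Two models of $\fq$ over $K$ are \emph{equivalent}, written $r\cong r'$, if some unitaries $C_i\to C_i'$ carry one to the other.
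\end{defn}

For $0<t\le\infty$ put $\psi_t=\psi+\vartheta|_t\Lambda\iota$. Let $m_t$ be the central element of $\cA$ with components $m_{t,i}=\int_t^\infty e^{-x}\|f_i(x)\|^2dx$. These tend to infinity as $t\to0$.

\begin{lem}\label{psi}
Each $\psi_t$ has a CP inverse, and $m_t\psi_t^{-1}\to\id$ as $t\to0$. The map $\iota$ is a complete order isomorphism onto its range.
\end{lem}
\begin{proof}
Expanding by (M1), we get
\[
\psi_t(a)_i=k_{t,i}^*a_i+a_ik_{t,i}-\sum_j\Big(\Ad_{N_{ij}}(a_j)+\int_0^te^{-x}\Ad_{h_{ij}(x)}(a_j)\,dx\Big),
\]
where $k_{t,i}=k_i+\frac12m_{t,i}+\int_t^\infty e^{-x}(f_i(x)^*\otimes I)h_{ii}(x)\,dx$. So $\psi_t$ is conditionally negative. By (M3), $\psi_t(1)\ge\vartheta(I-\LI)$, which is invertible because (M1) makes each $F_i$ injective. Hence $\psi_t^{-1}$ is CP.

The Cauchy--Schwarz inequality gives $k_{t,i}=\frac12m_{t,i}+O(m_{t,i}^{1/2})$. Thus $\psi_t(m_t^{-1}a)\to a$, and inverting gives $m_t\psi_t^{-1}\to\id$. In particular $\psi_t^{-1}\to0$. The last claim follows because the maps $\psi_t^{-1}\vartheta|_t\Lambda$ are CP and $\psi_t^{-1}\vartheta|_t\Lambda\iota=\id-\psi_t^{-1}\psi\to\id$.
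\end{proof}

\begin{prop}\label{construction}
Let $r$ be a model. For $A\in\fa$ the equations
\begin{equation}\label{boundary}
Z=\sigma(A+\Lambda Z)+\iota(a),\qquad \psi(a)=\vartheta(A)+\chi(A+\Lambda Z)
\end{equation}
have a unique solution $Z=\omega(A)\in B(K)$, $a=w(A)\in\cA$. The map $\omega$ is a $q$-weight map with normal spine $\sigma$. The map $w$ is CP and onto, $w(I-\LI)=1$, and
\begin{equation}\label{recover}
\vartheta(A)=\lim_{t\to0}m_t\,w|_t\big(A-\Lambda\pi_t(A)\big),\qquad A\in\fa_0.
\end{equation}
\end{prop}

When $\sigma=0$, the equations say simply that $\omega=\iota\psi^{-1}\vartheta$.

\begin{proof}
For $0<t\le\infty$ define CP maps
\[
\chi^t=\chi-\vartheta|_t\Lambda\sigma,\qquad \Sigma_t=\sigma+\iota\psi_t^{-1}\chi^t,\qquad \Phi_t=\Sigma_t+\iota\psi_t^{-1}\vartheta|_t .
\]
By (M2) and (M3),
\[
\psi_t(1)=\vartheta(I-\LI)+\vartheta|_t(\LI)+\chi^t(I)\ge\vartheta|_t(I)+\chi^t(I),
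\]
so $\Phi_t(I)\le I$. Since $\chi^t=\lim_{s\to0}(\vartheta|_s\Lambda-\vartheta|_t\Lambda)\sigma$, we also have $\Sigma_t(\LI)\le\kappa\Sigma_t(I)$. Hence $\|\Sigma_t\Lambda^t\|\le\kappa$.

Eliminating $a$ from \eqref{boundary} gives the unique solution
\[
\omega=(\id-\Sigma_\infty\Lambda)^{-1}(\Sigma_\infty+\iota\psi^{-1}\vartheta),\qquad w=\psi^{-1}(\vartheta+\chi\Delta).
\]
Both are CP boundary weight maps. For $A=I-\LI$ the solution is $(I,1)$.

Now let $A\in B(H)$ and $0<t<\infty$. The equation $Z+\omega|_t\Lambda Z=\omega|_t(A)$ says that $Z=\omega(B)$ for $B=(A-\Lambda Z)|_t$, and $B+\Lambda Z=A|_t+\Lambda^tZ$. Write \eqref{boundary} for $B$, and substitute its first equation in the term $\vartheta|_t\Lambda Z$ of the second. We obtain the equivalent system
\begin{equation}\label{truncated}
Z=\sigma(A|_t+\Lambda^tZ)+\iota(a),\qquad \psi_t(a)=\vartheta|_t(A)+\chi^t(A|_t+\Lambda^tZ).
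\end{equation}
It reduces to $Z=\Phi_t(A|_t)+\Sigma_t\Lambda^tZ$, which has the unique solution
\[
Z=\pi_t(A):=\sum_{n\ge0}(\Sigma_t\Lambda^t)^n\Phi_t(A|_t).
\]
So $\id+\omega|_t\Lambda$ is injective, and it has the right inverse $\id-\pi_t\Lambda$. The map $\pi_t$ is CP. It is contractive because $\Phi_t(P_t)+\Sigma_t\Lambda^t(I)\le\Phi_t(I)\le I$. Thus $\omega$ is a $q$-weight map.

In \eqref{truncated} we have $a=w|_t(A-\Lambda\pi_t(A))$, and $\|\chi^t\|\to0$ as $t\to0$. For $A\in\fa_0$, Lemma~\ref{psi} gives \eqref{recover}. In particular $a\to0$, so $\pi_t(A)\to\sigma(A)$ weak-$*$. For $A=\Lambda\iota(a')$ the same lemma gives $a\to a'$, so $w$ is onto.
\end{proof}

We denote this $q$-weight map by $\omega_r$ and its CP-flow by $\alpha^r$.

\subsection{Operations on models}
A morphism $g:\fq\to\fq'$ carries a model $r$ of $\fq$ to a model $gr$ of $\fq'$ over the same $K$. Put $C'_{i'}=C_i$, let the other $C'_l$ be zero, and set
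\begin{gather*}
D'=WD,\qquad V'_{i'}=X_iV_i,\qquad F'_{i'}=\lambda_iU_iF_i,\qquad N'_{i'j'}=\lambda_iY_{ij}N_{ij}+\delta_{ij}\xi_i\otimes I,\\
k'_{i'}=\lambda_i^2k_i+(\zeta_i^*\otimes I)T_{ii}L_{ii}+\tfrac12\|\zeta_i\|^2+\sqrt{-1}\,b_i.
\end{gather*}
Then $L'_{i'j'}=T_{ij}L_{ij}+\delta_{ij}\zeta_i\otimes I$. Consequently $\sigma$ and $\iota$ are unchanged, while $\vartheta,\chi,\psi$ are multiplied by the central element $\lambda^2=(\lambda_i^2)$. Hence $\omega_{gr}=\omega_r$. Formula \eqref{law} says precisely that $g'(gr)=(g'g)r$, and $zr\cong r$ for a phase $z$.

Models $r_1,\dots,r_n$ of one quiver, over $K_1,\dots,K_n$, have a direct sum over $\bigoplus_aK_a$: add the spaces $C_i$ and take block diagonal operators. It is minimal if one summand is. All maps in \eqref{boundary} are then Schur maps, so the equations split by entries, and those for the entry $(a,b)$ involve only $r_a$ and $r_b$. Thus the flow of $\bigoplus_ar_a$ is a Schur semigroup whose entry $(a,b)$, denoted $\alpha^{r_a,r_b}$, depends only on the equivalence classes of $r_a$ and $r_b$. Moreover
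\begin{equation}\label{entries}
\alpha^{r,r}=\alpha^r,\qquad \alpha^{gr,gr'}=\alpha^{r,r'}.
\end{equation}

\begin{lem}\label{split}
If $r$ is a model over $\bigoplus_aK_a$ and $\omega_r$ is a Schur map, then $r$ is a direct sum of models over the $K_a$.
\end{lem}
\begin{proof}
By induction it suffices to treat two summands. Let $P$ be the projection onto one of them, $A=(I-\LI)(P\otimes I)$ and $p=w(A)$. Then $0\le p\le1$ and $\omega(A)=P$, so \eqref{boundary} reads
\[
P=\sigma(P\otimes I)+\iota(p),\qquad \psi(p)=\vartheta(A)+\chi(P\otimes I).
\]
By (M2) the column formed by $D$ and the $V_i$ is an isometry. An isometry that compresses a positive contraction to a projection intertwines the two. Hence $DP=(I\otimes P\otimes I)D$ and $V_iP=(I\otimes p_i)V_i$. It follows that $\iota(p^2)=\iota(p)$, so $p$ is a projection.

The second equation gives $\psi(p)\ge\vartheta(A)\ge0$. On the other hand, with $p^\perp=1-p$,
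\[
(p^\perp\psi(p)p^\perp)_i=-\sum_jp_i^\perp\Ad_{L_{ij}}(p_j)p_i^\perp\le0 .
\]
Therefore $(I\otimes p_j)L_{ij}p_i^\perp=0$, $(I\otimes P)F_i(x)p_i^\perp=0$ and $\psi(p)p^\perp=0$. The last identity now gives $p_ik_ip_i^\perp=0$. The same argument applies to $I-P$ and $p^\perp$, so all the operators of $r$ are block diagonal.
\end{proof}

\begin{prop}\label{uniqueness}
Let $r$ be a minimal model of $\fq$, and let $r'$ be a model of $\fq'$ with $\omega_{r'}=\omega_r$. Then $r'\cong gr$ for a morphism $g:\fq\to\fq'$, which is unique up to replacing $g$ by $gz$ for a phase $z$.
\end{prop}
\begin{proof}
Both $\sigma$ and $\sigma'$ are the normal spine, so $\iota w=\omega-\sigma\Delta=\iota'w'$. Hence $\iota$ and $\iota'$ have the same range. By Lemma~\ref{psi} and (M2), $\iota'^{-1}\iota$ is a unital complete order isomorphism, so it is a $*$-isomorphism $\cA\to\cA'$. It is implemented by an injection $i\mapsto i'$ and unitaries $C_i\to C'_{i'}$, which we use as identifications. Now $\iota=\iota'$ and $w=w'$.

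Apply \eqref{recover} to $A=P_s$, with $s$ so small that no component of $\vartheta(A)$ or $\vartheta'(A)$ vanishes. We see that $m'_{t,i'}/m_{t,i}$ tends to some $\lambda_i^2\in(0,\infty)$. Then \eqref{recover} gives $\vartheta'=\lambda^2\vartheta$, so $\chi'=\lambda^2\chi$. By \eqref{boundary} and the surjectivity of $w$, also $\psi'=\lambda^2\psi$.

Stinespring uniqueness provides isometries with $D'=WD$, $V'_{i'}=X_iV_i$ and $F'_{i'}=\lambda_iU_iF_i$. Then
\[
h'_{i'j'}=\lambda_i(U_i\otimes X_j)h_{ij}+\delta_{ij}\eta_i\otimes I,
\]
which proves \eqref{eta}. It also shows that the terms coming from $h$ and $h'$ cancel in the identity $\psi'^\circ=\lambda^2\psi^\circ$. Therefore $N'^\circ_{i'j'}=\lambda_iY_{ij}N^\circ_{ij}$ for isometries $Y_{ij}$, and $N'_{i'i'}-\lambda_iY_{ii}N_{ii}$ has the form $\xi_i\otimes I$. For the morphism with these data and $b_i=0$, the models $r'$ and $gr$ have the same map $\psi$ and differ at most in the $k_i$. So they differ by imaginary scalars, which we absorb in the $b_i$.

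Finally, an equivalence $gr\cong g'r$ induces an automorphism of $\cA$ that preserves the injective map $\iota$. This automorphism is trivial, so $g$ and $g'$ agree on vertices and the equivalence is by scalars. Thus $g'r=gzr$ for a phase $z$, and minimality gives $g'=gz$.
\end{proof}

\begin{cor}\label{cancel}
Let $r,r'$ be models of $\fq$, with $r$ minimal. Let $g:\fq\to\fs$ be a morphism and $s$ a model of $\fs$. If $\omega_{gr\oplus s}=\omega_{r\oplus r'}$, then $s\cong gr'$.
\end{cor}
\begin{proof}
Since $r\oplus r'$ is minimal, $gr\oplus s\cong g'r\oplus g'r'$ for some $g'$. Let $P$ be the projection onto the first summand of $K$. The corresponding projection of $\cA$ is the only element $p$ with $\iota(p)=\iota(1)P$, so the equivalence respects the summands. From $gr\cong g'r$ we get $g'=gz$, and then $s\cong g'r'\cong gr'$.
\end{proof}

\section{Boundary weight maps of finite range rank}

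In order to handle corners, we prove the existence of models for a slightly larger class than that of finite range rank.

\begin{thm}\label{existence}
Let $\omega$ be a $q$-weight map over $K=K_1\oplus\dots\oplus K_n$ which is a Schur map and whose diagonal entries have finite range rank. Then $\omega=\omega_r$ for a minimal model $r$ of some quiver.
\end{thm}
\begin{proof}
Let $\sigma$ be the normal spine. Fix an ultrafilter on $(0,\infty)$ converging to $0$, and write $\Lim$ for pointwise weak-$*$ limits along it. The definition of $\pi_t$ gives
\begin{equation}\label{basic}
\pi_t(A)=\omega|_t(A-\Lambda\pi_t(A))\ \text{ for all }A,\qquad \omega(A)=\pi_t\Delta(A)\ \text{ if }A=A|_t .
\end{equation}
Thus $\pi_t$, $\pi=\Lim\pi_t$ and $\sigma$ are Schur maps, and their diagonal entries take values in the finite-dimensional ranges of the diagonal entries of $\omega$.

\emph{Step 1: the normal spine.} The functionals $\rho\circ\sigma_{aa}$ form a finite-dimensional space of normal functionals, and the states in this space form a compact set. Consequently there are $\kappa<1$ and $\epsilon_s\to0$ $(s\to0)$ with
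\begin{equation}\label{tight}
\sigma(\LI)\le\kappa\sigma(I),\qquad \sigma(I-P_s)\le\epsilon_s\sigma(I).
\end{equation}
In particular $\|\sigma-\sigma|_s\|\to0$ and $\|\sigma\Lambda^s\|\to0$.

\emph{Step 2: an idempotent of finite rank.} Put $L=(\pi-\sigma)\Lambda$. Since $\pi\Lambda^s=L+\sigma\Lambda^s$, the Schur map $L$ is a CP contraction. Passing to the limit in the second identity of \eqref{basic}, we get
\begin{equation}\label{limit}
\omega=\sigma\Delta+L\omega\quad\text{on }\fa_0 .
\end{equation}
Applied to $(A-\Lambda\pi_s(A))|_s$, this yields, for all $A\in B(H)$,
\begin{equation}\label{almost}
\pi_s(A)-L\pi_s(A)=\sigma\big(A|_s+\Lambda^s\pi_s(A)\big)\longrightarrow\sigma(A)\quad\text{in norm as }s\to0.
\end{equation}
For $A=P_t$, the operators $\pi_s(A)$ lie in a finite-dimensional space and so tend to $\sigma(A)$ in norm. Thus $L\sigma(P_t)=0$. By \eqref{tight}, $L\sigma(I)=0$, and hence $L\sigma=0$. Now \eqref{limit} shows that $L$ fixes $R=L\omega(\fa_0)$ pointwise.

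We claim that the fixed space of $L$ is finite-dimensional. Otherwise the fixed space of some entry $L_{ab}$ is infinite-dimensional. As $L_{bb}$ has finite rank, we can choose in it inductively $Z_1,Z_2,\dots$ of norm one with $L(Z_k^*Z_l)=0$ for $k\ne l$. The Schwarz inequality gives $[Z_k^*Z_l]\le[L(Z_k^*Z_l)]\le I$ for all finite sections, so $\sum_kZ_kZ_k^*\le I$. Then $\sum_kL(Z_kZ_k^*)$ is a bounded series of positive terms in the finite-dimensional range of $L_{aa}$, and its terms tend to $0$ in norm. This contradicts $L(Z_kZ_k^*)\ge Z_kZ_k^*$.

So $\dim R<\infty$. Since $L\pi_s(A)\in R$, formula \eqref{almost} shows that $\pi_s(A)\to\pi(A)$ in norm along the ultrafilter, and that $\pi(A)-\sigma(A)\in R$. Therefore $L$ is an idempotent with range $R$. By the Choi--Effros theorem (\cite[Theorem 3.1]{choi-effros}, after adjoining a unit), the range of a CP contractive idempotent $L$, with its given matrix order, is a C$^*$-algebra for the product $L(ZZ')$, with unit $L(I)$. So there are an algebra $\cA=\bigoplus_{i\in J}B(C_i)$ with $0<\dim C_i<\infty$ and CP maps $\iota:\cA\to B(K)$, $\EE:B(K)\to\cA$ such that
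\[
L=\iota\EE,\qquad \EE\iota=\id,\qquad \EE(I)=1,\qquad \EE\sigma=0 .
\]
By \eqref{limit} and continuity, there is a boundary weight map $w:\fa\to\cA$ with
\begin{equation}\label{first}
\omega=\sigma\Delta+\iota w .
\end{equation}
Applying $\EE$ gives $w=\EE\omega$. In particular $w(I-\LI)=1$ and $\sigma(I)+\iota(1)=I$.

\emph{Step 3: rescaling.} We have $\|\EE\pi_t\Lambda\iota\|\le e^{-t}$. So there is a positive invertible central $c_t\in\cA$ such that each component $\cA\to B(C_i)$ of $c_t(\id-\EE\pi_t\Lambda\iota)$ has norm one. Put $\mu_t=c_t\EE\pi_t$. By \eqref{basic} and \eqref{first},
\[
(c_t-\mu_t\Lambda\iota)w(A)=\mu_t(A)+\mu_t\Lambda\sigma\Delta(A)\qquad\text{if }A=A|_t .
\]
For $A=P_s$ the left side is bounded as $t\to0$, both terms on the right are positive, and $\sigma\Delta(P_s)\ge(1-\epsilon_s)\sigma(I)$. Hence the limits
\[
\tilde\psi=\Lim(c_t-\mu_t\Lambda\iota),\qquad \tilde\vartheta=\Lim\mu_t\ \ (\text{on }\fa_0),\qquad \tilde\chi=\Lim\mu_t\Lambda\sigma
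\]
exist, the last two are CP, and
\begin{equation}\label{tilde}
\tilde\psi w=\tilde\vartheta+\tilde\chi\Delta .
\end{equation}
On each diagonal block $\tilde\chi$ factors through the normal finite rank map $\sigma_{aa}$. A positive operator is dominated by $n$ times its block diagonal part, so $\tilde\chi$ is normal. Thus \eqref{tilde} extends $\tilde\vartheta$ to a CP boundary weight map on $\fa$. Evaluating at $I-\LI$ gives $\tilde\psi(1)\ge\tilde\chi(I)$.

We claim that every component $\tilde\vartheta_i$ is unbounded. For $a\in\cA$ put $Z_a=(\id-\sigma\Lambda)^{-1}\iota(a)$. Then $\EE Z_a=a$ and $\pi\Lambda Z_a=Z_a$. Along the ultrafilter, the operators $B_s=(\Lambda Z_a-\Lambda\pi_s\Lambda Z_a)|_s$ satisfy
\[
B_s\to0,\qquad \omega(B_s)\to Z_a,\qquad w(B_s)\to a,\qquad \Delta(B_s)\to\Lambda Z_a
\]
in norm. If $\tilde\vartheta_i$ were bounded, \eqref{tilde} would give $\tilde\psi(a)_i=\tilde\chi(\Lambda Z_a)_i$ for all $a$. Now $Z_1\le I$, because $\iota(1)\le(\id-\sigma\Lambda)(I)$. So we would have
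\[
\tilde\chi(I)_i\le\tilde\psi(1)_i\le\tilde\chi(\LI)_i\le\kappa\tilde\chi(I)_i .
\]
The $i$th components of $\tilde\chi$ and then of $\tilde\psi$ would vanish, contrary to the choice of $c_t$.

As $s\downarrow0$, the normal CP maps $\tilde\chi-\tilde\vartheta|_s\Lambda\sigma=\Lim_t\mu_t\Lambda^s\sigma$ decrease in norm to a normal CP map $\tau$. Put
\[
\vartheta=\tilde\vartheta+\tau,\qquad \psi=\tilde\psi-\tau\Lambda\iota,\qquad \chi=\lim_{s\to0}\vartheta|_s\Lambda\sigma=\tilde\chi-\tau+\tau\Lambda\sigma .
\]
By \eqref{first}, $\Lambda\iota w=\Delta-\id-\Lambda\sigma\Delta$, so \eqref{tilde} becomes
\begin{equation}\label{second}
\psi w=\vartheta+\chi\Delta .
\end{equation}
The components of $\vartheta$ are unbounded, and for every $s>0$ the map
\begin{equation}\label{negative}
\psi+\vartheta|_s\Lambda\iota=\Lim_t\,(c_t-\mu_t\Lambda^s\iota)-\tau\Lambda^s\iota
\end{equation}
is conditionally negative.

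\emph{Step 4: the model.} Choose full operators $D$, $V_i$, $F_i$ representing $\sigma$, $\iota$, $\vartheta$. This defines $\cD$, $\cK_i$ and $\cM_i$. Let $f_i(x)$ be the normalized partial trace of $(I\otimes V_i)F_i(x)$, and define $h_{ij}$ as in (M1). These functions are in $L^2_+$, and $h_{ij}(x)=h_{ij}(x)^\circ$. By \eqref{negative}, the maps
\[
\psi^\circ_{ij}-\int_s^\infty e^{-x}\Ad_{h_{ij}(x)}dx:\ B(C_j)\to B(C_i)
\]
are CP for all $s>0$. Hence $h_{ij}\in L^2$. The limit as $s\to0$ is CP, and can be written $\Ad_{N_{ij}}$ with $N_{ij}=N_{ij}^\circ$ full. This defines $\cN_{ij}$, and $\psi$ has the required form for suitable $k_i$.

If $f_i$ were in $L^2$, the $i$th component of
\[
\vartheta|_s(I)=\vartheta|_s(I-\LI)+\vartheta|_s\Lambda\sigma(I)+\vartheta|_s\Lambda\iota(1)
\]
would be bounded in $s$, and $\vartheta_i$ would be bounded. So we have a quiver. Condition (M2) was proved in Steps 1 and 2, and (M3) is \eqref{second} at $I-\LI$. Thus $r$ is a minimal model. Equations \eqref{first} and \eqref{second} are \eqref{boundary}, so $\omega=\omega_r$.
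\end{proof}

If a CP-flow $\alpha$ has finite range rank, we write $\fq(\alpha)$ for the quiver of a minimal model. By Proposition~\ref{uniqueness} it is unique up to isomorphism.

\begin{prop}\label{range}
Every nonzero quiver $\fq$ is $\fq(\alpha)$ for a CP-flow $\alpha$ of finite range rank. One can take $\dim K<\infty$ if and only if all $\cK_i$ are finite-dimensional.
\end{prop}
\begin{proof}
If $J\ne\emptyset$, define a model $r_0$ as follows. Let $C_i=\C^n$, where $n^2>\dim\cN_{ij}$ for all $i,j$. Let $K=\bigoplus_i\cK_i\otimes C_i$, let $V_i$ be the coordinate maps, and let $D=0$. Put $F_i(x)e=\tilde f_i(x)\otimes e$, where $\tilde f_i\in L^2_+$ agrees with $f_i$ on $(0,1)$ and is chosen on $(1,\infty)$ so as to make $F_i$ full. Choose $N_{ij}$ with $N_{ij}^\circ$ full, and solve (M3) for self-adjoint $k_i$.

If $\cD\ne0$, let $r_1$ be the model over $\C$ in which all $C_i=0$ and $D$ is a full unit vector in $\cD\otimes L^2(0,\infty)$.

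The model $r_0\oplus r_1$, with an undefined summand omitted, is minimal. It has finite range rank by \eqref{boundary}. This also proves the ``if'' part. The converse holds because the $V_i$ of a minimal model are full.
\end{proof}

\section{Cocycle conjugacy and gauge group in the finite range rank case}

We first identify the embeddings of product systems that preserve the distinguished units.

\begin{prop}\label{functor}
Let $\alpha,\alpha'$ be CP-flows of finite range rank, with minimal models $r,r'$ of $\fq,\fq'$. The formula $\gamma^{\theta_g}=\alpha^{r,gr'}$ defines a bijection $g\mapsto\theta_g$ from the morphisms $\fq'\to\fq$ modulo phases onto the embeddings $E^{\alpha'}\to E^\alpha$ that carry $u^{\alpha'}$ to $u^\alpha$. It respects identities and composition. In particular $\theta_g$ is onto if and only if $g$ is invertible.
\end{prop}
\begin{proof}
By Lemma~\ref{rigid}, the embeddings in question correspond to the rigid flow corners from $\alpha$ to $\alpha'$.

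\emph{The corner $\gamma=\alpha^{r,gr'}$ is rigid.} A Schur semigroup \eqref{three} with $\beta=\alpha'$ is a CP-flow. By Theorem~\ref{existence} and Lemma~\ref{split} it has a model $s_1\oplus s_2\oplus s_3$. Proposition~\ref{uniqueness} gives $s_1\cong g_1r$ for some $g_1$. Since
\[
\omega_{g_1r\oplus s_2}=\omega_{r\oplus gr'}=\omega_{g_1r\oplus s_3},
\]
Corollary~\ref{cancel} gives $s_2\cong g_1gr'\cong s_3$. Hence $\delta=\alpha^{s_2,s_2}=\alpha'$.

\emph{Injectivity.} Phases do not change $\alpha^{r,gr'}$. If $\alpha^{r,gr'}=\alpha^{r,g'r'}$, then $gr'\cong g'r'$ by Corollary~\ref{cancel}, so $g'=gz$ by Proposition~\ref{uniqueness}.

\emph{Surjectivity.} Let $\gamma$ be a rigid flow corner. Its $2\times2$ flow has a minimal model $s=s_1\oplus s_2$ of a quiver $\fs$, and $s_1\cong g_1r$, $s_2\cong g_2r'$ for some morphisms $g_1,g_2$. Let $g'\in\Aut(\fs)$ satisfy $g'g_1=g_1$. Then $g's_1\cong s_1$, so $\alpha^{s_1,g's_2}=\gamma$ by \eqref{entries}. The flow of $s_1\oplus s_2\oplus g's_2$ thus has the form \eqref{three}, and rigidity gives $\alpha^{s_2,g's_2}=\alpha^{s_2,s_2}$. Comparing entries, we find $\omega_{s\oplus g's}=\omega_{s\oplus s}$. By Corollary~\ref{cancel}, $g's\cong s$, so $g'$ is a phase. Lemma~\ref{reflection} now shows that $g_1$ is invertible, and $\gamma=\alpha^{r,g_1^{-1}g_2r'}$.

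\emph{Composition.} Let $r''$ be a minimal model of finite range rank for a third quiver $\fq''$, and let $g':\fq''\to\fq'$. Apply Lemma~\ref{rigid}(ii) to the flow of $r\oplus gr'\oplus gg'r''$. By \eqref{entries} its entry $(2,3)$ is $\alpha^{r',g'r''}$, so $\theta_{gg'}=\theta_g\theta_{g'}$. Identities are respected because $\alpha^{r,r}=\alpha^r$.
\end{proof}

To pass to isomorphisms that move the unit, we split off a type I factor. Let $\fq_0$ be $\fq$ with $\cD$ replaced by $0$, and let $\fq_1$ be the quiver with space $\cD$ and no vertices. The models $r_0,r_1$ in the proof of Proposition~\ref{range} can be viewed as minimal models of $\fq_0,\fq_1$. Let $E^0,E^1$ be the product systems of their flows, with units $u^0,u^1$, taking the one-dimensional system for an undefined model. By Theorem~\ref{powers}, $E^0$ has index zero, and $E^1$ is of type I and index $\dim\cD$.

The next lemma is a case of Skeide's results on sums of spatial CP-semigroups \cite{skeide1,skeide2}. We give the argument because we need the explicit realization.

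\begin{lem}\label{tensor}
The product system of $\alpha^{r_0\oplus r_1}$ is $E^0\otimes E^1$, with distinguished unit $u^0\otimes u^1$.
\end{lem}
\begin{proof}
We may assume that both models are present, with canonical realizations $v^0,v^1$. The off-diagonal entries of $\sigma$ and $\iota$ vanish for $r_0\oplus r_1$. So do those of $\omega$, and hence $\alpha^{r_0,r_1}_t(B)=S_tBS_t^*$. It follows that
\begin{equation}\label{sum}
v_t=(v_t^0\otimes u_t^1)\oplus(u_t^0\otimes v_t^1),
\end{equation}
with the factors suitably ordered, realizes the flow in $E^0\otimes E^1$. The range $E'$ of the associated embedding contains $E^0\otimes u^1$ and $u^0\otimes E^1$. We show that it is everything.

Let $x\in E^0(t)$, and let $y$ be a normalized unit of $E^1$. Factor $E^0(t)$ and $E^1(t)$ into $n$ equal tensor factors. Let $p_k$ and $q_k$ be the respective projections onto the vectors whose $k$th factor is orthogonal to the distinguished unit. The projection $\prod_k(I-p_k\otimes q_k)$ has range in $E'(t)$. Therefore
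\[
\operatorname{dist}(x\otimes y_t,E'(t))^2\le\sum_{k=1}^n\|p_kx\|^2\|q_ky_t\|^2\le C\max_k\|p_kx\|^2,
\]
since $\|q_ky_t\|^2=1-|(u^1_{t/n},y_{t/n})|^2\le C/n$ for a constant $C$. View $E^0$ as the intertwiners of the dilation $\beta$ of $\alpha^{r_0}$. For a unit vector $e$ of the dilation space, $\|p_kx\|^2$ is the value of
\[
\big(xe,\beta_s(I-u^0_\epsilon u^{0*}_\epsilon)xe\big)
\]
at $s=(k-1)t/n$, $\epsilon=t/n$. This is continuous in $s\in[0,t]$ and decreases to $0$ as $\epsilon\downarrow0$, uniformly by Dini's theorem. So $E^0(t)\otimes y_t\subseteq E'(t)$. As $E^1$ is generated by its units, $E'=E^0\otimes E^1$.
\end{proof}

\begin{thm}\label{main}
Let $\alpha$ and $\alpha'$ be unital CP-flows over separable Hilbert spaces whose boundary weight maps have finite range rank. Let $\fq=\fq(\alpha)$.
\begin{enumerate}[(i)]
\item The E$_0$-semigroups $\alpha^d$ and $(\alpha')^d$ are cocycle conjugate if and only if $\fq(\alpha)\cong\fq(\alpha')$. Every nonzero quiver occurs.
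\item The gauge group of $\alpha^d$ acts transitively on the normalized units, and
\[
G(\alpha^d)\cong\cG(\cD)\times\big(\Aut(\fq_0)/\T^J\big).
\]
Here $\dim\cD$ is the index, and the product in $\Aut(\fq_0)$ is given by \eqref{law}.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{functor}, isomorphic quivers give isomorphic product systems. This proves one direction of (i), and lets us assume that $\alpha$ is the flow of $r=r_0\oplus r_1$. Then $E^\alpha=E^0\otimes E^1$. Since $E^0$ has index zero, the normalized units of $E^\alpha$ are the $u^0\otimes y$ with $y$ a normalized unit of $E^1$. So $\id\otimes\Aut(E^1)$ acts transitively on them.

Any isomorphism $E^{\alpha'}\to E^\alpha$ can therefore be corrected to one carrying $u^{\alpha'}$ to $u^\alpha$. Proposition~\ref{functor} then gives $\fq(\alpha')\cong\fq$. With Proposition~\ref{range}, this proves (i).

Let $G_0$ be the group of automorphisms of $E^0$ fixing $u^0$. By Proposition~\ref{functor}, $G_0\cong\Aut(\fq_0)/\T^J$. The homomorphism $G_0\times\Aut(E^1)\to\Aut(E^\alpha)$ given by tensor products is injective. By transitivity, it is onto if its range contains the stabilizer of $u^\alpha$. The stabilizer consists of the $\theta_g$ with $g=(g_0,W)\in\Aut(\fq_0)\times U(\cD)=\Aut(\fq)$. The corner $\alpha^{r,gr}$ has diagonal entries $\alpha^{r_0,g_0r_0}$ and $\alpha^{r_1,Wr_1}$, and off-diagonal entries $B\mapsto S_tBS_t^*$. By \eqref{sum}, the corner of $\theta_{g_0}\otimes\theta_W$ has the same entries. Hence $\theta_g=\theta_{g_0}\otimes\theta_W$, which proves (ii).
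\end{proof}

\section{Boundary weight doubles}

A \emph{type II Powers weight} is an unbounded $q$-weight map $\nu$ over $\C$. Thus $\nu=\Ad_f$ for a full function $f:(0,\infty)\to\cM$ in $L^2_+\setminus L^2$. A unital map $\phi$ on $M_n(\C)$ is \emph{$q$-positive} if $\phi(\id+t\phi)^{-1}$ exists and is CP for all $t\ge0$. The \emph{boundary weight double} $(\phi,\nu)$ has the $q$-weight map $\phi\circ(\id\otimes\nu)$ \cite{j1}. We compute its quiver.

By \cite[Lemma 3.1]{j3}, the maps $t\phi(\id+t\phi)^{-1}$ converge as $t\to\infty$ to a unital CP idempotent $L$ with the same range as $\phi$, and $L\phi=\phi L=\phi$. Write $L=\iota\EE$ as in Section 4, with $\cA=\bigoplus_{i\in J}B(C_i)$. Since $\phi$ maps its range onto itself, $\phi=\iota\psi^{-1}\EE$ for an invertible $\psi$ with $\psi(1)=1$. The maps $(t+\psi)^{-1}$ are CP, so $\psi=\lim_{t\to\infty}(t-t^2(t+\psi)^{-1})$ is conditionally negative. Conversely, by \S\ref{cp}, any such $\iota,\EE,\psi$ define a unital $q$-positive map.

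Choose full operators $V_i:\C^n\to\cK_i\otimes C_i$ and $B_i:C_i\to\cR_i\otimes\C^n$ representing $\iota$ and $\EE$. From $\EE\iota=\id$ we get
\[
(I\otimes V_j)B_i=\delta_{ij}\Omega_i\otimes I
\]
for unit vectors $\Omega_i\in\cR_i\otimes\cK_i$. They are full in $\cR_i$ because $\sum_jV_j^*V_j=I$. Define
\begin{itemize}
\item $\rho_i$ to be the density matrix on $\cK_i$ induced by $\Omega_i$, which has rank $\dim\cR_i$;
\item $d_{ij}$ to be the rank of the Choi matrix of $\psi^\circ_{ij}:B(C_j)\to B(C_i)$.
\end{itemize}
Take $F_i(x)=f(x)\otimes B_i$, and take $N_{ij}$ and $k_i$ from the normal form of $\psi$. This is a minimal model for $(\phi,\nu)$, with $h_{ij}=0$. Its quiver has the spaces $\cK_i$ and
\begin{equation}\label{doublequiver}
\cD=0,\qquad \cM_i=\cM\otimes\cR_i,\qquad f_i=f\otimes\Omega_i,\qquad \dim\cN_{ij}=d_{ij}.
\end{equation}

The following lemma solves condition \eqref{eta} at one vertex, whose index we suppress. Primes refer to a second double.

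\begin{lem}\label{vertex}
Unitaries $X:\cK\to\cK'$ and $\widehat U:\cM\otimes\cR\to\cM'\otimes\cR'$ satisfy $\lambda(\widehat U\otimes X)(f\otimes\Omega)-f'\otimes\Omega'\in L^2$ if and only if $X\rho X^*=\rho'$ and $\widehat U=U(I\otimes\widetilde X)$. Here $\widetilde X:\cR\to\cR'$ is the unique unitary with $(\widetilde X\otimes X)\Omega=\Omega'$, and $U:\cM\otimes\cR'\to\cM'\otimes\cR'$ is a unitary such that
\begin{equation}\label{stable}
\lambda U(f\otimes e)-f'\otimes e\in L^2\qquad\text{for all }e\in\cR'.
\end{equation}
Such a $U$ exists if and only if $\lambda U_0f-f'\in L^2$ for some unitary $U_0:\cM\to\cM'$.
\end{lem}
\begin{proof}
Suppose that the difference is in $L^2$. Restrict both functions to $(t,\infty)$ and normalize them. We get unit vectors whose distance tends to $0$ as $t\to0$, and which induce $X\rho X^*$ and $\rho'$ on $\cK'$. So $X\rho X^*=\rho'$. Given this equality, $\widetilde X$ exists by Stinespring uniqueness, and the condition is equivalent to \eqref{stable} because $\Omega'$ is full and $\dim\cR'<\infty$.

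If $U_0$ is given, take $U=U_0\otimes I$. Conversely, let $U$ be given, and absorb $\lambda$ in $f$. View $U$ as a matrix of operators $\cM\to\cM'$, and let $T=W|T|$ be the polar decomposition of its entry $(1,1)$. Then $Tf-f'$ and $T^*f'-f$ are in $L^2$. Hence so are $(I-T^*T)f$, $(I-|T|)f$, $Wf-f'$ and $(I-W^*W)f$. Any unitary extension of $W$ will therefore serve as $U_0$.

Each entry $S$ of $U-T\otimes I$ satisfies $Sf\in L^2$ and $S^*f'\in L^2$. If all entries are compact, then $T\otimes I$ is Fredholm of index zero. So is $T$, and $W$ extends. If some $S$ is not compact, then $S^*S$ and $SS^*$ have spectral projections $Q,Q'$ of infinite rank with $Qf,Q'f'\in L^2$. A unitary $\cM\to\cM\oplus\ell^2$ which is the identity on the kernel of $Q$ changes $f$ only by an $L^2$ function, and likewise for $f'$. So we may add $\ell^2$ to both spaces, after which $W$ extends.
\end{proof}

Let $\rho$ be a density matrix of rank $m$, induced by a full vector $\Omega\in\C^m\otimes\cK$, and let $U_\rho$ be the group of unitaries commuting with $\rho$. Put
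\[
\cU_m(\nu)=\{U\in U(\cM\otimes\C^m):(U-I)(f\otimes e)\in L^2\text{ for all }e\in\C^m\}.
\]
An element $X\in U_\rho$ acts on this group by conjugation with $I\otimes\widetilde X$. Let $\cH(\nu,\rho)$ be the central extension of $\cU_m(\nu)\rtimes U_\rho$ by $\R$ with cocycle
\[
c\big((U',X'),(U,X)\big)=\im\int_0^\infty e^{-x}\Big(\eta_{U'}(x),\big(U'(I\otimes\widetilde X')\otimes X'\big)\eta_U(x)\Big)dx,
\]
where $\eta_U=((U-I)\otimes I)(f\otimes\Omega)$. Let $G_i$ be the product of $\cG(\C^{d_{ii}})$ and $\cH(\nu,\rho_i)$ with their central copies of $\R$ identified. Finally, let $\Gamma_\phi$ be the group of permutations of $J$ preserving the $d_{ij}$ and the unitary equivalence classes of the $\rho_i$.

\begin{thm}\label{doubles}
Let $\phi,\phi'$ be unital $q$-positive maps on matrix algebras, and let $\nu,\nu'$ be type II Powers weights.
\begin{enumerate}[(i)]
\item The doubles $(\phi,\nu)$ and $(\phi',\nu')$ induce cocycle conjugate E$_0$-semigroups if and only if $\nu$ and $\nu'$ do, and there is a bijection $i\mapsto i'$ of $J$ onto $J'$ with $d_{ij}=d'_{i'j'}$ and $\rho_i$ unitarily equivalent to $\rho'_{i'}$.
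\item The E$_0$-semigroup induced by $(\phi,\nu)$ has gauge group
\[
\R\times\bigg(\frac{\prod_iG_i\times\prod_{i\ne j}U(d_{ij})}{\T^J}\rtimes\Gamma_\phi\bigg),
\]
where $z\in\T^J$ has the components $z_iI\in U_{\rho_i}$ and $\bar z_iz_jI\in U(d_{ij})$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{main} and Lemma~\ref{vertex} to \eqref{doublequiver}. The case $n=1$ says that $\nu$ and $\nu'$ induce cocycle conjugate semigroups exactly when some $\lambda$ and $U_0$ as in the lemma exist. This gives (i).

For an automorphism, all $\lambda_i=1$, because $\|f_i(x)\|=\|f(x)\|$. Its permutation of $J$ lies in $\Gamma_\phi$. If we identify the triples $(\cK_i,\cR_i,\Omega_i)$ belonging to equivalent $\rho_i$, and take $\cN_{ij}=\C^{d_{ij}}$, then $\Gamma_\phi$ acts on the quiver by relabelling. By Lemma~\ref{vertex} and \eqref{law}, the automorphisms fixing all vertices form the group $\prod_iG_i\times\prod_{i\ne j}U(d_{ij})$. This gives (ii).
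\end{proof}

As in \cite{jmp2}, call $\nu$ \emph{strictly infinite} if it dominates no nonzero bounded positive weight. This holds, for instance, when $\cM=\C$. The positive weights dominated by $\nu$ are the $\Ad_{Tf}$ with $\|T\|\le1$, so the condition means that the left ideal $\{T\in B(\cM):Tf\in L^2\}$ is zero. Then $\cU_m(\nu)$ is trivial and $\cH(\nu,\rho)=\R\times U_\rho$. Otherwise the ideal contains a rank one projection, and $\cU_m(\nu)$ contains a copy of $U(m)$.

\begin{cor}
Let $\nu$ be a type II Powers weight.
\begin{enumerate}[(i)]
\item If $\phi(Z)=\operatorname{tr}(\rho Z)I$, then $(\phi,\nu)$ has gauge group $\R\times(\cH(\nu,\rho)/\T)$. For strictly infinite $\nu$ this is $\R\times\R\times(U_\rho/\T)$.
\item As $\phi$ ranges over the invertible unital $q$-positive maps on $M_n(\C)$, the doubles $(\phi,\nu)$ give exactly $n^2$ cocycle conjugacy classes. They are distinguished by the rank $l\in\{0,\dots,n^2-1\}$ of the Choi matrix of $(\phi^{-1})^\circ$. For strictly infinite $\nu$ the gauge group is $\R\times\cG(\C^l)$.
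\item If $\nu$ is strictly infinite, every finite group is the largest finite quotient of the gauge group of some double $(\phi,\nu)$.
\end{enumerate}
\end{cor}

The case $\cM=\C$ of (i) is the main theorem of \cite{jm}.

\begin{proof}
In (i), $\cA=\C$, $\cK_1=\C^n$, $\rho_1=\rho$ and $d_{11}=0$. In (ii), $\cA=M_n(\C)$, $\cK_1=\C$ and $d_{11}=l$. All the stated values occur, since the traceless matrices have dimension $n^2-1$.

For (iii), Frucht's theorem \cite{frucht} provides a finite graph with the given automorphism group $\Gamma$, say with $n$ vertices and $l$ edges. Let $\cA$ be the diagonal of $M_n(\C)$, let $\EE$ be the expectation onto it, and put $\psi(a)_i=a_i+\sum_{j\sim i}(a_i-a_j)$. Then $\cK_i=\C$, and $(d_{ij})$ is the adjacency matrix. The gauge group is $(\R^{n+1}\times\T^{2l})\rtimes\Gamma$. The first factor is divisible, so it has trivial image in every finite quotient.
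\end{proof}

\section{Gauge groups in the infinite range rank case}

Fix a type II Powers weight $\nu=\Ad_f$ with $f$ scalar-valued, and put $m_t=\nu|_t(\LI)$. Let $\beta$ be a CP-semigroup on $B(K)$, with resolvent $R(\lambda)=\int_0^\infty e^{-\lambda s}\beta_s\,ds$. For $\omega=R(1)\circ(\id\otimes\nu)$, the resolvent identity gives
\[
\pi_t=R(1+m_t)\circ(\id\otimes\nu|_t).
\]
This is a CP contraction, because $\nu|_t(I)\le1+m_t$, and it tends to $0$ on $\fa_0$. So the double $(R(1),\nu)$ defines a CP-flow $\beta^\nu$ over $K$, whose dilation is of type II$_0$.

\begin{thm}
Let $\beta,\beta'$ be E$_0$-semigroups on infinite-dimensional spaces. Then
\[
G\big((\beta^\nu)^d\big)\cong\R\times G(\beta),
\]
and the dilations of $\beta^\nu$ and $(\beta')^\nu$ are cocycle conjugate if and only if $\beta$ and $\beta'$ are.
\end{thm}
\begin{proof}
The operation $\Theta\mapsto\Theta^\nu$ sends Schur semigroups to Schur CP-flows, acting entry by entry and injectively on entries. The weight map of $\Theta^\nu$ has no zero entry. Conversely, consider a Schur CP-flow whose diagonal entries have the form $(\beta^a)^\nu$, and whose weight map $\omega$ has no zero entry in the first row. We claim that it is $\Theta^\nu$ for a Schur semigroup $\Theta$. The first step follows the finite-dimensional argument of \cite[Proposition 4.6]{j1}.

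Let $Q$ be the projection onto the unit vector $(1-e^{-x})^{1/2}f$. The CP map $B\mapsto\omega((I-\LI)^{1/2}B(I-\LI)^{1/2})$ annihilates $I\otimes(I-Q)$. Hence $\omega=\Upsilon\circ(\id\otimes\nu)$ for a normal unital CP Schur map $\Upsilon$. As $m_t$ takes all positive values, the maps
\[
R(1+m)=(\id+m\Upsilon)^{-1}\Upsilon,\qquad m\ge0,
\]
exist and are normal and CP. They satisfy the resolvent identity, and $\lambda R(\lambda)$ is unital. A pointwise weak-$*$ cluster point of $\lambda R(\lambda)$ as $\lambda\to\infty$ fixes the block diagonal operators, since the diagonal entries are the resolvents of the $\beta^a$. By the resolvent identity it also fixes the range of $\Upsilon$. So it is the identity, by Lemma~\ref{multiplier}. The preadjoints of the $R(\lambda)$ are therefore injective with dense range. By the Hille--Yosida theorem they are the resolvents of a strongly continuous contraction semigroup. Its adjoint $\Theta_s=\lim_{\lambda\to\infty}\exp\big(s\lambda(\lambda R(\lambda)-\id)\big)$ is the required Schur semigroup.

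The flow corner $B\mapsto S_tBS_t^*$, which has zero weight, is not rigid. Indeed, for any CP-flow $\alpha$ the map
\[
\alpha_t(B)-S_tBS_t^*=v_t^*\big((I-u_tu_t^*)\otimes B\big)v_t
\]
is CP, so we may take $\delta_t(B)=S_tBS_t^*$ in \eqref{three}. Applying the claim to $2\times2$ matrices and to \eqref{three}, we conclude that $\gamma\mapsto\gamma^\nu$ is a bijection from the rigid corners from $\beta$ to $\beta'$ onto the rigid flow corners from $\beta^\nu$ to $(\beta')^\nu$.

By Lemma~\ref{rigid}, embeddings $E^{\beta'}\to E^\beta$ thus correspond bijectively to embeddings $E^{(\beta')^\nu}\to E^{\beta^\nu}$ that preserve the distinguished units. Identities correspond to identities. Composition is preserved, by Lemma~\ref{rigid}(ii) applied to $\Theta^\nu$, where $\Theta$ is realized by $v^\beta\oplus\theta v^{\beta'}\oplus\theta\theta'v^{\beta''}$. Hence isomorphisms correspond to isomorphisms. In index zero, every isomorphism is uniquely the product of a unit-preserving one and a character $t\mapsto e^{\sqrt{-1}\,ct}$, $c\in\R$. Both assertions follow.
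\end{proof}

\end{document}
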